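# Attainable multifractal dimensions for critical random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values the multifractal dimensions $D_q$, $q\ge1$, can take jointly in critical random matrix ensembles. We first solve a family of self-similar unitary ensembles, obtaining all $D_q$ with $q>0$ and the level compressibility $\chi$ exactly at any critical coupling. We then prove that every finite set of dimensions that strictly obeys the elementary convexity constraints occurs in this family, with level repulsion and with $\chi=1-D_1$. For $1<q<q'$ the sharp general relation between dimensions is therefore $\frac{q-1}{q'-1}D_q\le D_{q'}\le D_q\le D_1$. At fixed $\chi$, each $D_q$ with $q>1$ takes all values in $(0,1-\chi)$.

## Introduction

At the Anderson transition the eigenstates are multifractal and the level statistics lies between the Wigner–Dyson and Poisson laws [1]. Critical random matrix ensembles share both features, and model-independent relations between them have long been sought. Here we establish how far such relations can go.

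For a normalized eigenvector $\Psi$ of an $N\times N$ matrix let $I_q=\sum_i|\Psi_i|^{2q}$. The dimensions, in units of the dimension of space, are defined by

$$\overline{I_q}=N^{-\tau_q+o(1)},\qquad \tau_q=(q-1)D_q,\qquad \overline{-\textstyle\sum_i|\Psi_i|^2\ln|\Psi_i|^2}=(D_1+o(1))\ln N. \tag{1}$$

The bar averages over realizations and over the eigenvectors in a spectral window. Let $n(L)$ be the number of levels in an interval of $L$ mean spacings. Its variance defines the compressibility:

$$\Sigma^{(2)}(L)\sim\chi L,\qquad 1\ll L\ll N. \tag{2}$$

Chalker, Kravtsov and Lerner [2] found $2\chi+D_2=1$ for weak multifractality. Bogomolny and Giraud [3] conjectured

$$\chi+D_1=1 \tag{3}$$

at any coupling, and recent numerical work supports Eq. (3) in Anderson models and power-law banded matrices [4]. Méndez-Bermúdez, Alcázar-López and Varga [5] proposed that one dimension fixes the others, at least for $1\le q,q'\le2$:

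$$D_{q'}\approx\frac{qD_q}{q'+(q-q')D_q},\qquad D_q\approx\frac{1-\chi}{1+(q-1)\chi}. \tag{4}$$

These formulas agree well with data for many ensembles [5–7].

Equation (4) was offered as an approximation, and perturbative corrections to $D_q$ are known to depend on the model [8]. This leaves open how large the deviations can be, and whether a corrected formula, or at least an inequality, holds in general. Hölder's inequality, the bound $|\Psi_i|\le1$ and Jensen's inequality give only that, for $q\ge1$,

$$\tau_q\ \text{is concave and nondecreasing},\qquad 0\le\tau_q\le(q-1)D_1. \tag{5}$$

In the present work we prove that criticality imposes no constraint on these dimensions beyond Eq. (5), even when Eq. (3) is required.

Our model is a scattering network on a tree, in the spirit of Refs. [9]. Multifractal exponents on Cayley trees were computed in Refs. [10], while the Anderson model on finite trees has Poisson statistics in the setting of Ref. [11]. We use the moment method for multiplicative cascades [12] and a branching version of the relative Prüfer phase of Killip and Stoiciu [13]. For measures, with no spectral problem attached, multifractal spectra were prescribed by Barral [14].

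## Model and exact relations

Fix a probability law $\mu$ on finitely many pairs $(K,T)$, where $K\ge2$ is an integer and $0<T\le1$. We build a unitary matrix of size $n$ recursively. For $n=1$ it is a uniform random phase.

For $n\ge2$, single out a root site $o$ and draw $(K,T)$ from $\mu$. Divide the other $n-1$ sites into $K$ groups whose sizes $n_j$ differ by at most one, so that

$$|n_j-n/K|\le1,\qquad n_j\le n/2. \tag{6}$$

Omit empty groups and build independent matrices $U_j$ on the others. With an independent uniform phase $\Phi_o$, set

$$U=\left(e^{i\Phi_o}\oplus U_1\oplus\cdots\oplus U_K\right)R_K\cdots R_1,\qquad R_j=\begin{pmatrix}-r&\sqrt T\\ \sqrt T&r\end{pmatrix},\quad r=\sqrt{1-T}. \tag{7}$$

Here $R_j$ acts on $o$ and on the root of group $j$.

The sites thus form a tree, with a beam splitter of transmission $T$ on each bond. As in the Ruijsenaars–Schneider ensemble, $U$ is a diagonal matrix of independent random phases times a unitary matrix independent of them. The couplings have the same law at every scale.

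We need the Poisson kernel and its moments, which are Legendre functions:

$$\mathcal P_T(\varphi)=\frac{T}{|1-re^{i\varphi}|^2},\qquad m_q=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\mathcal P_T(\varphi)^q=P_{q-1}(2/T-1). \tag{8}$$

They satisfy $m_0=m_1=1$, $m_q=m_{1-q}$ and $\partial_qm_q|_{q=1}=\ln(1/T)$. Since $\mathcal P_T\asymp T/(T^2+\varphi^2)$ for $|\varphi|\le\pi$, we also have $m_q\asymp T^{1-q}$ for $q>1/2$. The sign $\asymp$ means equality up to bounded factors.

Writing $\langle\cdots\rangle$ for ensemble averages, define $\Delta_q$, $\xi_q$ and $\chi_\mu$ by

$$\left\langle K^{\Delta_q}P_{q-1}(2/T-1)\right\rangle=1,\qquad \xi_q=q-1+\Delta_q,\qquad \chi_\mu=\frac{\langle\ln(1/T)\rangle}{\langle\ln K\rangle}. \tag{9}$$

The function $\ln\langle K^\Delta m_q\rangle$ is jointly convex in $(q,\Delta)$ and strictly increasing in $\Delta$. Hence $\Delta_q$ is analytic and concave, with $\Delta_0=\Delta_1=0$ and $\Delta_1'=-\chi_\mu$. It obeys the symmetry $\Delta_q=\Delta_{1-q}$ of Ref. [15].

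For $0<\chi_\mu<1$, the function $\xi_q$ increases strictly up to a point $q_t\in(1,\infty]$, where it has its maximum if $q_t$ is finite.

**Theorem 1.** Let $0<\chi_\mu<1$.

(a) For all $q>0$ one has $\tau_q=\xi_{\min(q,q_t)}$, and $D_1=1-\chi_\mu$. If $q\xi_q'>\xi_q$, then $I_q=N^{-\xi_q+o(1)}$ also holds with probability tending to one.

(b) The counts $n(L)$ converge jointly in law as $N\to\infty$. If $p>1$ and $\xi_p>0$, then $\Pr[n(L)\ge2]\le CL^p$ uniformly in $N$.

(c) If the values of $\ln K$ are not all integer multiples of one number, then $\Sigma^{(2)}(L)/L\to\chi_\mu$ whenever $L\to\infty$ and $L/N\to0$.

For $p>2$, part (b) expresses level repulsion, since Poisson levels give $L^2/2$.

**Theorem 2.** Let $\tau(q)$ be differentiable and strictly concave for $q>1/2$, with $\tau(1)=0$ and $0<\tau'<1$. For any finite set of points $q_i>1/2$ there is a law $\mu$, satisfying all hypotheses of Theorem 1, for which

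$$\tau_{q_i}=\tau(q_i),\qquad D_1=\tau'(1)=1-\chi, \tag{10}$$

and part (b) holds with some $p>2$. Wherever $q_i\tau'(q_i)>\tau(q_i)$, the exponent of a typical eigenvector also equals $\tau(q_i)$.

## Analytical results for the tree model

We now prove Theorem 1. Constants may depend on $\mu$ and on the exponents involved, but not on sizes or spectral parameters.

### Reduction to a cascade

Let $z=e^{i\theta}$, prescribe $\Psi_o=a$, and impose $(zU\Psi)_v=\Psi_v$ at all sites $v\ne o$. We show by induction that the solution is unique and that $(zU\Psi)_o=S_o(z)a$ with $|S_o|=1$.

Put $a_0=a$, and let $R_j$ map $(a_{j-1},\Psi_j)$ to $(a_j,b_j)$. The equations in group $j$ are the same problem with input $b_j$, together with $\Psi_j=S_jb_j$. Therefore

$$b_j=\frac{\sqrt T\,a_{j-1}}{1-rS_j},\qquad a_j=a_{j-1}\frac{S_j-r}{1-rS_j},\qquad S_o=ze^{i\Phi_o}\prod_j\frac{S_j-r}{1-rS_j}. \tag{11}$$

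This completes the induction and shows that $S_o(z)$ is a finite Blaschke product.

Write $S_v=e^{i\varphi_v(\theta)}$, and let $T_v$ be the transmission of the bond above $v$. By Eq. (11), the intensity at $v$ is the intensity at its parent times $W_v=\mathcal P_{T_v}(\varphi_v)$. Moreover, summing over the children $j$ of $v$,

$$\varphi_v=\theta+\Phi_v+\sum_j\int_0^{\varphi_j}\mathcal P_{T_j}(\varphi)\,d\varphi. \tag{12}$$

Let $w_v$ be the product of the factors $W$ along the path from $o$ to $v$, with $w_o=1$, and let $Z=\sum_vw_v$. Equation (12) gives $\varphi_o'=Z$. The number $e^{-i\theta}$ is an eigenvalue exactly when $\varphi_o(\theta)\in2\pi\mathbb Z$. It is then simple, and $|\Psi_v|^2=w_v/Z$.

At fixed $\theta$ and fixed tree, Eq. (12) is a triangular change of variables. Hence the $\varphi_v$ are independent and uniform modulo $2\pi$. In particular the $W_v$ are independent, and $\langle Z\rangle=N$.

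The phase $\Phi_o$ only shifts $\varphi_o$. Averaging over it gives the eigenvalue density $Z/2\pi$, so eigenvector averages carry the weight $Z/N$. This is the delay-time weighting of Ref. [16]. In any window,

$$\overline{I_q}=\frac1N\left\langle YZ^{1-q}\right\rangle,\qquad Y=\sum_vw_v^q=1+\sum_jW_j^qY_j. \tag{13}$$

### Moment estimates

Below, a subscript $n$ denotes a tree of size $n$. Put $\gamma_q=1-\Delta_q=q-\xi_q$, which is positive for $q>0$.

**(A)** *Let $\gamma>\gamma_s$ and let $\epsilon\ge0$ be small enough. If*

$$0\le a_n\le O(n^\gamma)+(1+\epsilon)\Big\langle m_s\sum_ja_{n_j}\Big\rangle,$$

*then $a_n=O(n^\gamma)$.*

By Eq. (6), $\langle m_s\sum_jn_j^\gamma\rangle=n^\gamma\langle m_sK^{1-\gamma}\rangle(1+O(1/n))$. The last average is below one, so the claim follows by induction.

**(B)** *$\langle Y_n\rangle\asymp n^{\gamma_q}$.*

By Eqs. (9) and (13), $\langle Y_n\rangle/n^{\gamma_q}$ equals $n^{-\gamma_q}$ plus $1+O(1/n)$ times a weighted mean of the same ratio at sizes at most $n/2$. These errors are summable over dyadic scales.

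**(C)** *Let $X_n=1+\sum_jG_j$. Suppose that, given $(K,T)$, the $G_j\ge0$ are independent and $\langle G_j^s\rangle\le m_{qs}\langle X_{n_j}^s\rangle$ for all $s\ge1$. If $p>1$ and $\xi_{pq}>p\xi_q$, then $\langle X_n^p\rangle=O(n^{p\gamma_q})$.*

First, $\langle X_n\rangle\le\langle Y_n\rangle$ by induction. Next,

$$X^p\le X^{p-1}+\sum_jG_j\left[(1+\epsilon)G_j^{p-1}+C_\epsilon(X-G_j)^{p-1}\right].$$

Given $(K,T)$, the variable $X-G_j\le X$ is independent of $G_j$. Hence

$$\langle X_n^p\rangle\le Cn^{\gamma_q}\langle X_n^{p-1}\rangle+(1+\epsilon)\Big\langle m_{pq}\sum_j\langle X_{n_j}^p\rangle\Big\rangle.$$

We have $\langle X_n^{p-1}\rangle=O(n^{(p-1)\gamma_q})$. This is Jensen's inequality for $p\le2$. For larger $p$ it follows by induction on $\lceil p\rceil$, because concavity of $\xi$ preserves the hypothesis. Since $p\gamma_q>\gamma_{pq}$, (A) applies.

**(D)** *If $q\xi_q'>\xi_q$, then for every $\epsilon>0$ the probability that $Y_N<N^{\gamma_q-\epsilon}$ decays faster than any power of $N$.*

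Estimate (C) applies to $Y$ for some $p>1$. With (B) and Hölder's inequality, it gives $\Pr[Y_n\ge cn^{\gamma_q}]\ge c>0$ for all $n$.

At depth $k=\lfloor\eta\ln N\rfloor$, with $\eta$ small, there are at least $2^k$ conditionally independent subtrees. Each has size at least $N^{1-C\eta}$, and its root has $w_v\ge N^{-C\eta}$. The probability in question is thus at most $(1-c)^{2^k}$.

The hypothesis of (D) holds for all $q\le1$. In particular it covers $Z$, which is the case $q=1$.

**(E)** *If $0<u\le1$ and $\xi_{q+u}>\xi_q$, then $\langle Y_nZ_n^u\rangle=O(n^{\gamma_q+u})$.*

Insert $Z^u\le(W_jZ_j)^u+(Z-W_jZ_j)^u$ in the $j$th term of $Y$. Independence, Jensen's inequality and (B) give

$$\langle Y_nZ_n^u\rangle\le O(n^{\gamma_q+u})+\Big\langle m_{q+u}\sum_j\langle Y_{n_j}Z_{n_j}^u\rangle\Big\rangle.$$

Since $\gamma_q+u>\gamma_{q+u}$, (A) applies.

### Multifractal dimensions

For $q<1$, estimate (E) with $u=1-q$ bounds Eq. (13) above by $CN^{-\xi_q}$. Estimate (D), applied to both $Y$ and $Z$, gives the matching lower bound.

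Let $1<q<q_t$. On the event $Z\ge N^{1-\epsilon}$, (B) bounds Eq. (13) by $CN^{-\xi_q+\epsilon(q-1)}$. The complementary event is negligible by (D), because there $YZ^{1-q}\le Z\le N$. For the lower bound take $u$ small. Jensen's inequality and (E) give

$$\frac{\langle YZ^{1-q}\rangle}{\langle Y\rangle}\ge\left(\frac{\langle YZ^u\rangle}{\langle Y\rangle}\right)^{(1-q)/u}\ge cN^{1-q}.$$

Thus $\tau_q=\xi_q$ for all $q<q_t$.

Let $q\ge q_t$. Monotonicity of $I_q$ gives $\overline{I_q}\le N^{-\xi_{q_t}+o(1)}$. For the reverse bound, extrapolate the convex function $\ln\overline{I_q}$ from two points just below $q_t$, where the slope of $\xi$ tends to zero.

By Jensen's inequality, the mean entropy lies between the values of $\ln\overline{I_q}/(1-q)$ on the two sides of $q=1$. Hence $D_1=\xi_1'=1-\chi_\mu$.

Finally, if $q\xi_q'>\xi_q$, then (B), (D) and Markov's inequality give $I_q=Y/Z^q=N^{-\xi_q+o(1)}$ with probability tending to one. The weight $Z/N$ does not affect this, since by (C) it has a bounded moment of some order $p>1$. This proves (a).

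### Level statistics

The ensemble is invariant under rotation of the spectrum, so consider the arc $(0,\theta]$ with $\theta=2\pi L/N$. From now on $\varphi_v$, $W_v$ and $Z$ are evaluated at $\theta=0$. The phase advances $\delta_v=\varphi_v(\theta)-\varphi_v(0)$ satisfy

$$\delta_v=\theta+\sum_jH_j,\qquad H_j=\int_{\varphi_j}^{\varphi_j+\delta_j}\mathcal P_{T_j}(\varphi)\,d\varphi, \tag{14}$$

where $\varphi_j$ is uniform and independent of $\delta_j$.

Averaging over $\varphi_j$ alone, $H_j$ has mean $\delta_j$. By Jensen's inequality its $s$th moment is at most $m_s\delta_j^s$. Thus (C) applies to $\delta/\theta$ with $q=1$:

$$\langle\delta_n\rangle=n\theta,\qquad\langle\delta_n^p\rangle\le C(n\theta)^p\quad\text{if }p>1,\ \xi_p>0. \tag{15}$$

With $\varphi_o$ taken in $[0,2\pi)$, the count is $n(L)=\lfloor(\varphi_o+\delta_o)/2\pi\rfloor$. Two levels require $\delta_o\ge2\pi$, so Eq. (15) proves the bound in (b). Averaging over $\varphi_o$ also gives

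$$\Sigma^{(2)}(L)=\frac{\operatorname{Var}\delta_o}{4\pi^2}+O(1). \tag{16}$$

For the rest of this section fix $p\in(1,2]$ with $\xi_p>0$.

**Scaling limit.** We show that $\delta_n$ at $\theta=x/n$ converges in law, jointly for finitely many $x$.

First, $Z_n/n$ converges in law. Replace each subtree sum $Z_v$ at depth $k$ by its mean $n_v$. At fixed $k$ the modified $Z_n/n$ converges as $n\to\infty$. The error is $n^{-1}\sum_vw_v(Z_v-n_v)$, a sum of conditionally independent centered terms.

The von Bahr–Esseen inequality [17] bounds the $p$th absolute moment of such a sum by twice the sum of the individual moments. By (C), this is at most $C\langle K^{1-p}m_p\rangle^k$ for large $n$. It tends to zero with $k$, because $\xi_p>0$.

Second, $|H_j-W_j\delta_j|\le C\min(\delta_j,\delta_j^2)\le C\delta_j^p$. By Eqs. (14) and (15), the quantity $e_n=\langle|\delta_n-\theta Z_n|\rangle$ therefore obeys

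$$e_n\le C(n\theta)^p+\Big\langle\sum_je_{n_j}\Big\rangle.$$

Estimate (A) with $s=1$ gives $e_n\le C(n\theta)^p$.

Third, since $\mathcal P_T$ is positive with mean one, changing $\delta_j$ to $\tilde\delta_j$ changes $H_j$ by $|\delta_j-\tilde\delta_j|$ in absolute mean. Replace $\delta_v$ by $\theta Z_v$ at depth $k$. The absolute mean error at the root is then at most

$$C\Big\langle\sum_v(n_v\theta)^p\Big\rangle\le Cx^p2^{-k(p-1)}.$$

At fixed $k$ the modified root variable converges in law, by the first step. Letting $k\to\infty$ proves the claim. Since $\varphi_o$ is uniform and independent, the counts converge too, which completes (b).

**Sum rule.** The Fourier series of $\mathcal P_T$ gives the variance of $H_j$ over $\varphi_j$ as $F_T(\delta_j)$, where

$$F_T(\delta)=8\sum_{l\ge1}\frac{r^{2l}}{l^2}\sin^2\frac{l\delta}{2}\le C\min(1,\delta^p). \tag{17}$$

Let $g_{T,n}(x)=\langle F_T(\delta_n)\rangle$ at $\theta=x/n$. These functions are bounded by $C\min(1,x^p)$. They are uniformly Lipschitz, because $\delta_n$ increases with $x$ and has mean $x$. Hence they converge, locally uniformly, to a function $g_T(x)$.

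For a subtree with amplitude $S(z)$, put $B(z)=[S(z)/S(1)]^l$. Apply the Poisson formula to $1-\operatorname{Re}B$ at a real point $\rho<1$, divide by $1-\rho^2$, and let $\rho\to1$. The result is

$$\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{\sin^2(l\delta(\theta)/2)}{\sin^2(\theta/2)}=B'(1)=lZ.$$

Now average, using $\langle Z\rangle=n$ and the fact that $-\delta(-\theta)$ has the law of $\delta(\theta)$. Summing over $l$ as in Eq. (17) yields

$$\int_0^{\pi n}\frac{g_{T,n}(x)\,dx}{n^2\sin^2(x/2n)}=8\pi\ln(1/T).$$

By dominated convergence,

$$\int_0^\infty g_T(x)\,\frac{dx}{x^2}=2\pi\ln(1/T). \tag{18}$$

**Number variance.** The mean of $\delta_v$ depends only on the size of its subtree, and $\operatorname{Var}H_j=\operatorname{Var}\delta_j+\langle F_T(\delta_j)\rangle$. Iterating Eq. (14) gives

$$\operatorname{Var}\delta_o=\Big\langle\sum_{v\ne o}g_{T_v,n_v}(n_v\theta)\Big\rangle.$$

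To evaluate this sum, descend from the root, choosing one of the $K$ groups uniformly at each step. Let $(K_k,T_k)$ be the independent pairs drawn on the way, and let $n_k$ be the size reached after $k$ steps. Empty groups contribute zero. With $\Pi_k=K_1\cdots K_k$ and $x_k=N\theta/\Pi_k$,

$$\frac{\operatorname{Var}\delta_o}{N\theta}=\sum_{k\ge1}\left\langle\frac{g_{T_k,n_k}(n_k\theta)}{x_k}\right\rangle. \tag{19}$$

Equation (6) gives $|n_k-N/\Pi_k|\le2$. It also gives $n_k\le CN/\Pi_k$, since $n_k\ge1$ forces $n_{k-2}\ge4$. Each term is therefore at most $C\min(x_k^{-1},x_k^{p-1})$.

The $x_k$ decrease at least by a factor of two per step. Terms with $x_k\notin[1/A,A]$ thus contribute $O(A^{1-p})$ in total. In the remaining terms, whose number is bounded for fixed $A$, the numerator may be replaced by $g_{T_k}(x_k)$ as $\theta\to0$.

Up to $o(1)$, Eq. (19) is then

$$\sum_{k\ge0}\big\langle G(\ln N\theta-\ln\Pi_k)\big\rangle,\qquad G(y)=\left\langle Ke^{-y}g_T(e^y/K)\right\rangle.$$

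The function $G$ is continuous and decays exponentially at both ends, and the steps $\ln K$ are positive and non-lattice. Under these conditions the key renewal theorem [18] gives the limit $\int G\,dy/\langle\ln K\rangle$ as $N\theta\to\infty$. By Eq. (18) this equals $2\pi\chi_\mu$. Equation (16) now gives (c), and Theorem 1 is proved.

## Critical ensembles with prescribed dimensions

### Finite sets of dimensions

We turn to Theorem 2. Put $\chi=1-\tau'(1)$ and discard $q_i=1$ if present. Enlarge the set $\{q_i\}$ by a point beyond both $2$ and all the given points. Also add a point slightly to the right of each $q_i$ at which $q_i\tau'(q_i)>\tau(q_i)$.

It suffices to arrange $\chi_\mu=\chi$ and $\xi_{q_i}=\tau(q_i)$ on the enlarged set. By concavity of $\xi$, the first added point then ensures that the original $q_i$ lie below $q_t$, and it supplies $p>2$ with $\xi_p>0$. The other added points ensure $q_i\xi'_{q_i}>\xi_{q_i}$ where this is required.

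By Eq. (9), these conditions are linear in $\mu$. They read $\langle V\rangle=0$, where the vector $V(K,T)$ has components

$$V_0=\ln(1/T)-\chi\ln K,\qquad V_i=K^{\tau(q_i)+1-q_i}\,m_{q_i}-1. \tag{20}$$

We claim that $0$ is interior to the convex hull of all vectors $V(K,T)$. Otherwise there is a vector $c\ne0$ with $c\cdot V\ge0$ for all $(K,T)$. Take $T=K^{-s}$ with $0<s<1$ and let $K\to\infty$. Then

$$V_0=(s-\chi)\ln K,\qquad V_i+1\asymp K^{e_s(q_i)},\qquad e_s(q)=\tau(q)-(1-s)(q-1).$$

First choose $s=1-\tau'(q_j)$. The function $e_s$ has its strict maximum at $q_j$ and vanishes at $q=1$. Hence $V_j\to+\infty$ and dominates all other components, so $c_j\ge0$ for every $j\ge1$.

Next choose $s$ close to $\chi$. The function $e_\chi$ has its strict maximum, zero, at $q=1$. So all $e_s(q_i)$ are negative, and $V_i\to-1$. Meanwhile $V_0$ tends to $+\infty$ or $-\infty$, according to the sign of $s-\chi$. This forces $c_0=0$ and then $\sum_{i\ge1}c_i\le0$. Thus $c=0$, a contradiction.

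Consequently $-\epsilon[V(2,1)+V(3,1)]$ is a finite convex combination of vectors $V$ for small $\epsilon>0$. Adding these two atoms and normalizing gives a finitely supported $\mu$ with $\langle V\rangle=0$. It contains both $K=2$ and $K=3$, so it is non-lattice. Theorem 2 is proved.

### Entire spectra

Let $0<D_1<1$, and let $\tau_q$, $q\ge1$, be any function obeying Eq. (5). It is a pointwise limit of functions $\tau^{(j)}$ allowed in Theorem 2, all with slope $D_1$ at $q=1$. To see this, approximate its slope by continuous, positive, strictly decreasing functions equal to $D_1$ at $q=1$.

Choose $\mu_j$ matching $\tau^{(j)}$ at the first $j$ rationals above one. Let $j=j(N)$ grow so slowly that the errors in Theorem 1 stay below $1/j$ at these points, in the entropy, and for $\ln N\le L\le N/\ln N$. Monotonicity in $q$ extends the convergence to all $q>1$.

The resulting sequence of ensembles has exactly the prescribed $\tau_q$ and $D_1$, with $\chi=1-D_1$. For $0<D_1<1$, Eq. (5) is therefore necessary and sufficient. In this last construction $\mu$ depends on $N$, and we do not assert a limit for the local level statistics.

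### Comparison with the heuristic relations

For $1<q<q'$, Eq. (5) gives

$$\frac{q-1}{q'-1}\,D_q\le D_{q'}\le D_q\le D_1. \tag{21}$$

Suppose these inequalities are strict and $D_1<1$. Then the data can be interpolated by a function allowed in Theorem 2, so they occur for a fixed $\mu$ with $\chi=1-D_1$. Equation (21) is thus the sharp general replacement for Eq. (4).

An explicit example shows the size of the effect. Let $K$ equal $K_0$ or $K_0+1$ with equal probability, and let $T=K^{-1/2}$. Then $\chi=D_1=1/2$, for which Eq. (4) predicts $D_2=1/3$. For $K_0\ge4$ one has $q_t>2$, because

$$\partial_q\ln m_q\big|_{q=2}=\ln(1/T)+\frac{2-2T}{2-T}<\ln K.$$

Since $m_2=2\sqrt K-1$, Eq. (9) places $D_2$ between the two values of

$$1-\frac{\ln(2\sqrt K-1)}{\ln K}.$$

This gives $0.20<D_2<0.23$ for $K_0=4$, whereas $D_2\to1/2$ as $K_0\to\infty$.

The earlier formulas also have their place in the family. As $T\to1$ with $K$ bounded, $m_q=1+q(q-1)(1-T)+O((1-T)^2)$. Equation (9) then gives $D_q=1-q\chi+O(\chi^2)$, in agreement with Refs. [2,3].

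Equation (4) corresponds to

$$\tau'(q)=\frac{1-\chi}{[1+(q-1)\chi]^2},$$

which is strictly decreasing and lies in $(0,1)$ for $q>1/2$. By Theorem 2, Eq. (4) can therefore be made exact at any finite set of such $q$. It is one attainable spectrum among all those allowed by Eq. (5).

## Conclusions

We have solved a family of critical unitary ensembles, with all $D_q$ for $q>0$ and the compressibility given by Eq. (9). The family attains every strictly admissible finite set of dimensions, with level repulsion and with $\chi+D_1=1$.

It follows that any continuous equality or non-strict inequality among $\chi$ and finitely many $D_q$, $q\ge1$, that holds for all critical ensembles is a consequence of Eqs. (3) and (5). Among these dimensions, only $D_1$ can be a universal function of $\chi$.

Our ensembles are hierarchical. We have not proved Eq. (3) outside this family, and our results do not conflict with the numerical accuracy of Eq. (4) for power-law banded matrices. They show that an explanation of that accuracy must use properties of those models beyond scale invariance, level repulsion and the value of $\chi$.
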